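\documentclass[nofootinbib,aps,prd,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Quantum Dependency Validation Algorithm \\ with Optimal Query Cost on Every Transaction Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Quantum Dependency Validation Algorithm (QDVA) is presented as a method for finding every transaction of a blockchain that is tampered or descends from a tampered one. Consider $N$ transactions, of which $M$ are tampered and $K\le M$ are tampered without having an earlier tampered ancestor. The Quantum Signature Validation Algorithm (QSVA) makes $\Theta(\sqrt{NM})$ signature queries over its $M$ rounds, and the best general bound that follows from known methods is $O(\sqrt{NK})$. We determine the quantum query complexity for every transaction graph and every $K$, up to a universal constant. It is the value $B_K$ of an explicit optimization problem on the graph, with $\sqrt N\le B_K\le\sqrt{NK}$, and the QDVA attains it without knowing $K$. On well-mixed graphs the entire validation takes $\Theta(\sqrt N)$ queries. On the square grid it takes $\Theta(\sqrt{N\log N})$, which improves a recent $O(\sqrt N\log^2N)$ algorithm and cannot be improved further. All tampered transactions can also be listed in PageRank order, at a cost that is never of higher order than $\sqrt{NM}$ and is polynomially smaller when the fraud is localized. The optimal algorithm may need exponential preprocessing, so we also give a polynomial-time version that uses only Grover search and is optimal within a factor $O(\log N)$.
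\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A blockchain replaces a trusted intermediary with a network of validators, each of which checks the digital signatures of the transactions it receives \cite{Nakamoto}. In Bitcoin and similar systems, a transaction spends the outputs of earlier ones. A single bad signature therefore invalidates the transaction that carries it and everything funded by that transaction. Before accepting a batch of $N$ transactions, a validator must locate this whole invalid region. Classically this takes $\Omega(N)$ signature checks.

Torres, Ortega and Martin-Delgado \cite{QSVA} proposed to speed up this task with the Quantum Signature Validation Algorithm (QSVA). It runs a PageRank-based quantum walk \cite{Randomized} on the transaction graph to detect fraudulent and impacted transactions. They report a detection time of $O(\sqrt N)$, and their simulations suggest that the graph can guide the search. That figure accounts for the first detection. Extracting $M$ tampered transactions one by one takes $\Theta(\sqrt{NM})$ queries, as it does without any graph \cite{BBHT,AGN}. This leaves open how much the graph can really help, and when a complete validation is possible with $O(\sqrt N)$ queries.

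Here we answer both questions for every transaction graph. We define a quantity $B_K$, where $K$ counts the tampered transactions with no earlier tampered ancestor, and prove that $\Theta(B_K)$ queries are necessary and sufficient (Theorem~\ref{thm:main}). The upper bound is attained by the Quantum Dependency Validation Algorithm (QDVA). Like the QSVA, it rests on a ranking of the transactions. Its score combines the probability that a transaction is tampered with the amount of unresolved work that depends on it.

The paper has the following structure. Section~\ref{sec:model} describes the model and states the main theorem. Section~\ref{sec:algorithms} reviews earlier algorithms and then builds the QDVA and its polynomial-time version. Section~\ref{sec:results} proves the lower bound, evaluates $B_K$ on several families of graphs, and compares the outcome with the QSVA. Section~\ref{sec:conclusions} gives our conclusions.

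\section{Blockchain model}\label{sec:model}

\subsection{Signed transactions}

Let $V$ be a set of $N$ transactions. We write $x_v=1$ if the signature of $v$ fails verification, in which case $v$ is \emph{tampered}, and $x_v=0$ otherwise. The number of tampered transactions is $M=|x|$. As in Ref.~\cite{QSVA}, signatures are accessed through the oracle
\begin{equation}
\ket{v}\ket{b}\longmapsto\ket{v}\ket{b\oplus x_v},
\end{equation}
and each use of it is one \emph{query}. For a function $f$ of $x$, $Q(f)$ is the least number of queries with which a quantum algorithm computes $f$ with error at most $1/3$ on every allowed input.

\subsection{Graph representation}

The transaction graph $G$ has an edge from $u$ to $v$ when $v$ spends an output of $u$. It is acyclic, and it is known to the validator without any query. We write $u\preceq v$ if there is a directed path from $u$ to $v$, possibly of length zero. We then call $u$ an ancestor of $v$ and $v$ a descendant of $u$, so every transaction is its own ancestor and descendant. The validator must compute the \emph{invalid set}
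\begin{equation}
I(x)=\{v\in V:\ x_u=1\text{ for some }u\preceq v\}.
\end{equation}
A \emph{root} is a tampered transaction with no other tampered ancestor. The roots are the minimal elements of $I(x)$, so finding $I(x)$ is equivalent to finding all roots. Let $K(x)\le M$ be their number. For an integer $K\ge1$, let $X_K=\{x:K(x)\le K\}$, and let $I_K$ be the function $I$ restricted to $X_K$. The case $K=N$ imposes no restriction.

\subsection{Validation cost of a graph}

Call $p\in\mathbb R_{\ge0}^V$ \emph{feasible} if
\begin{equation}\label{eq:feasible}
\sum_{v}p_v\le K,\qquad \sum_{u\preceq v}p_u\le1\ \text{ whenever }p_v>0,
\end{equation}
and define
\begin{equation}\label{eq:B}
B_K=\max_{p\ \mathrm{feasible}}\ \sum_v\sqrt{p_v}.
\end{equation}
One may picture an attacker who tampers with each $v$ at a rate $p_v$. The second condition prevents the targets from being hidden behind tampered ancestors.

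The quantity $B_K$ is nondecreasing in $K$. The choice $p_v=1/N$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:range}
\sqrt N=B_1\le B_K\le\sqrt{NK}.
\end{equation}
Taking $p=1$ on $k\le K$ pairwise incomparable transactions gives $B_K\ge k$. We set $B_0=B_1$.

\begin{theorem}\label{thm:main}
The following hold for every transaction graph $G$, with constants independent of $G$, $N$ and $K$.

(a) $Q(I_K)=\Theta(B_K)$ for every $K\ge1$. The lower bound holds even under the stronger promise $M\le K$.

(b) There is a single algorithm for $G$ that, on every input $x$, outputs $I(x)$ with probability at least $9/10$ and makes $O(B_{K(x)})$ queries in expectation.
\end{theorem}

The upper bounds are proved in Section~\ref{sec:qdva} and the lower bound in Section~\ref{sec:lower}.

\section{Algorithmic analysis of a transaction graph}\label{sec:algorithms}

\subsection{Quantum search algorithms}\label{sec:search}

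Boyer, Brassard, H{\o}yer and Tapp \cite{BBHT} extended Grover search \cite{Grover} as follows. If a known set $H$ contains an unknown number $t\ge1$ of tampered transactions, one of them can be found and verified with at most $c\sqrt{|H|/t}$ expected queries, where $c$ is a constant.

Let $\mathrm{Search}(H,\ell)$ run this procedure up to $\ell$ times, aborting each run once it would exceed $2c\sqrt{|H|}$ queries. It returns the first tampered transaction found, or ``none''. It never makes more than $2c\ell\sqrt{|H|}$ queries. For $t\ge1$, Markov's inequality shows that each run fails with probability at most $1/(2\sqrt t)$. Hence
\begin{equation}\label{eq:search}
\E[\text{queries}]\le2c\sqrt{|H|/t},\quad
\Pr[\text{none}]\le(2\sqrt t)^{-\ell}.
\end{equation}

Repeated search lists all tampered transactions with $O(\sqrt{NM})$ queries; see Ref.~\cite{AGN} for a gate-efficient version. A better bound for $I(x)$ follows from Lin and Lin \cite{LinLin}, who build on Kothari \cite{Kothari}. They turn a classical algorithm with $T$ queries, whose answers can be guessed with at most $g$ mistakes, into a quantum algorithm with $O(\sqrt{Tg})$ queries. Scanning $G$ in topological order and skipping invalid transactions has $T\le N$ and $g\le K$, which gives $O(\sqrt{NK})$. This is the best bound we know of that applies to all graphs.

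For the square grid, $I(x)$ is the ``skyline'' of a Boolean matrix. Gala and Shah \cite{GalaShah} recently computed it by a recursion of cost $O(\sqrt N\log^2N)$. Two other works on partial orders use different oracles. Montanaro \cite{Montanaro} searches an ordered set for a single hidden element, and Turkalj \cite{Turkalj} finds the minimal elements when the order itself is unknown.

\subsection{Weighted decision trees}\label{sec:trees}

We use both directions of the adversary method \cite{HLS,LMRSS}. Let $f$ be a function on $X\subseteq\{0,1\}^V$. Let $Z_v$ be the matrix whose $(x,y)$ entry is $1$ if $x_v\ne y_v$ and $0$ otherwise, and let $\circ$ denote the entrywise product.

\emph{(Lower bound.)} If $\Gamma$ is real symmetric, $\Gamma_{xy}=0$ whenever $f(x)=f(y)$, and $\|\Gamma\circ Z_v\|\le1$ for all $v$, then $Q(f)=\Omega(\|\Gamma\|)$.

\emph{(Upper bound.)} Suppose that vectors $\alpha_{xv},\beta_{xv}$ satisfy
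\begin{equation}\label{eq:dual}
\sum_{v:\,x_v\ne y_v}\braket{\alpha_{xv}|\beta_{yv}}=1-\delta_{f(x),f(y)}
\end{equation}
for all $x,y\in X$. If $\sum_v\|\alpha_{xv}\|^2$ and $\sum_v\|\beta_{xv}\|^2$ are at most $C$ for all $x$, then $Q(f)=O(C)$.

A \emph{weighted decision tree} $T$ is a deterministic classical query algorithm with a weight $w_z>0$ at each internal node $z$. The query at $z$ is charged $c_z(0)=w_z$ if the answer is $0$, and $c_z(1)=1/w_z$ if it is $1$. Let $c_T(x)$ be the total charge on input $x$.

Beigi and Taghavi \cite{BT} obtained solutions of \eqref{eq:dual} from weighted trees. Cornelissen, Mande and Patro \cite{CMP} found the optimal weights for a given tree, and Lee and Santha \cite{LeeSantha} average such solutions over random query orders. These results do not say which trees to use, or whether trees can reach $Q(f)$. The next lemma combines their construction with the minimax argument of Yao \cite{Yao}.

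\begin{lemma}\label{lem:trees}
Let $C>0$. Suppose that for every distribution $\mu$ with full support on $X$, some weighted decision tree $T_\mu$ computes $f$ on $X$ with $\E_{x\sim\mu}\,c_{T_\mu}(x)\le C$. Then $Q(f)=O(C)$.
\end{lemma}

\begin{proof}
We first claim that some finite mixture $\pi$ of these trees satisfies $\sum_T\pi_Tc_T(x)<2C$ for all $x$. Otherwise the convex hull of the vectors $c_{T_\mu}\in\mathbb R^X$ is disjoint from the open convex set $(-\infty,2C)^X$. A separating hyperplane then gives a probability vector $\lambda$ with $\lambda\cdot c_{T_\mu}\ge2C$ for all $\mu$. Take $\mu=\frac34\lambda+\frac14\,\mathrm{uniform}$. Charges are nonnegative, so $\mu\cdot c_{T_\mu}\ge3C/2$, a contradiction.

Let $\ket{*}$ be a unit vector orthogonal to the orthonormal states $\ket{f(x)}$. Define
\begin{align*}
\alpha_{xv}&=\sum_{T,z}\sqrt{\pi_Tc_z(x_v)}\ket{T,z,x_v}\big(\ket*+\ket{f(x)}\big),\\
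\beta_{xv}&=\sum_{T,z}\sqrt{\pi_Tc_z(x_v)}\ket{T,z,1-x_v}\big(\ket*-\ket{f(x)}\big),
\end{align*}
where $z$ runs over the nodes of $T$ that query $v$ on input $x$. If $f(x)=f(y)$, the last tensor factors are orthogonal. If $f(x)\ne f(y)$, their inner product is $1$, and in each tree the paths of $x$ and $y$ separate at exactly one node $z$. Only that node contributes to \eqref{eq:dual}, and it contributes $\pi_T\sqrt{c_z(0)c_z(1)}=\pi_T$. So \eqref{eq:dual} holds. Both sums of squared norms equal $2\sum_T\pi_Tc_T(x)<4C$.
\end{proof}

\subsection{Quantum Dependency Validation Algorithm}\label{sec:qdva}

Fix $K$, and write $B=B_K$ and $\tau=K/B$. A query that is answered $1$ with probability $q$ has expected charge at most $2\sqrt q$ if its weight is $\sqrt q$. We therefore measure the remaining work by a sum of square roots of probabilities. The following lemma says that when this sum is much larger than $B$, the transactions involved must depend heavily on one another.

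\begin{lemma}\label{lem:overlap}
Let $a\in[0,\tau]^V$ and $S=\sum_va_v>4B$. Then
\begin{equation}\label{eq:overlap}
D:=\sum_{u,v:\ u\preceq v}a_u^2\,a_v\ \ge\ \frac{S^3}{8B^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $h_v=\sum_{u\preceq v}a_u^2$, so that $D=\sum_va_vh_v>0$. By Markov's inequality, the set $U=\{v:h_v\le2D/S\}$ has $\sum_{v\in U}a_v\ge S/2$. Let $\theta=\max\{2D/S,\,S/B\}$. Set $p_v=a_v^2/\theta$ on $U$ and $p_v=0$ elsewhere.

For $v\in U$ we have $\sum_{u\preceq v}p_u\le h_v/\theta\le1$. Also $\sum_vp_v\le\tau S/\theta\le K$. Thus $p$ is feasible, and $B\ge S/(2\sqrt\theta)$. This gives $\theta\ge S^2/(4B^2)>S/B$. Hence $\theta=2D/S$, and \eqref{eq:overlap} follows.
\end{proof}

Now fix a distribution $\mu$ with full support on $X_K$. We describe the tree $T_\mu$. It maintains a set $A$ of \emph{open} transactions, initially $V$. A transaction found to be untampered is removed from $A$. A transaction found to be tampered is removed together with all its descendants. When $A$ is empty, the tree outputs all descendants of the tampered transactions it has found, which form exactly $I(x)$.

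At any node, let $q_v$ be the probability under $\mu$ that $x_v=1$, conditioned on the answers so far. With $\phi(q)=\min\{\sqrt q,\tau\}$, define
\begin{equation}
a_v=\begin{cases}\phi(q_v)&v\in A,\\0&v\notin A,\end{cases}
\qquad
\Delta_u=\sum_{v\succeq u}a_v,
\end{equation}
and let $S=\sum_va_v$. The tree works in two stages.

\emph{Ranking stage.} While $S>4B$, query a transaction $u$ with the largest score $a_u\Delta_u$, using the weight $\sqrt{q_u}$.

\emph{Sweeping stage.} As soon as $S\le4B$, freeze the values $q_v$ and $a_v$. Visit the transactions in topological order, skipping those that are no longer open. If $q_v=0$, remove $v$ without a query, since it is untampered on every input of $X_K$ consistent with the answers. Otherwise query $v$ with weight $a_v$.

\begin{lemma}\label{lem:bayes}
$\E_{x\sim\mu}\,c_{T_\mu}(x)\le17B$.
\end{lemma}

\begin{proof}
\emph{Sweeping stage.} Condition on the node where this stage begins. The answers $0$ are charged at most $S$ in total. An answer $1$ at a transaction with $0<q_v\le\tau^2$ contributes at most $q_v/a_v=a_v$ in expectation, so these answers add at most $S$. Every other answer $1$ is charged $1/\tau$.

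Any $v$ found tampered in this stage is a root. Indeed, its other ancestors have already left $A$. A tampered one could only have left as a descendant of a detected transaction, and $v$ would have left with it. So there are at most $K$ such answers. The expected charge of the stage is therefore at most $2S+K/\tau=2S+B$.

\emph{Ranking stage.} Consider a node with $S>4B$. Since $D=\sum_ua_u\cdot(a_u\Delta_u)$, Lemma~\ref{lem:overlap} shows that the chosen $u$ satisfies
\begin{equation}\label{eq:score}
a_u\Delta_u\ge\frac{S^2}{8B^2}.
\end{equation}
In particular $u$ is open and $q_u>0$. The expected charge of the query is at most $2\sqrt{q_u}$. Let primes denote values after the query, and consider an open $v$.

If $v$ is not a descendant of $u$, it stays open. We have $\E q_v'=q_v$ and $\phi$ is concave, so $\E a_v'\le a_v$.

If $v$ is a descendant of $u$, it can stay open only if $x_u=0$. In that event $q_v'\le q_v/(1-q_u)$. The function $\phi$ is nondecreasing, and $\phi(\gamma q)\le\sqrt\gamma\,\phi(q)$ for $\gamma\ge1$. Therefore
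\begin{equation}
\E a_v'\le\sqrt{1-q_u}\;a_v\le(1-q_u/2)\,a_v .
\end{equation}
This also holds when $v=u$ or $q_u=1$, because then $a_v'=0$.

Summing over $v$, and using $q_u\ge\sqrt{q_u}\,a_u$ and \eqref{eq:score}, we obtain
\begin{equation}\label{eq:drift}
S-\E S'\ge\frac{q_u\Delta_u}{2}\ge\sqrt{q_u}\,\frac{S^2}{16B^2}.
\end{equation}
Introduce the potential
\begin{equation}
\Phi(s)=\begin{cases}2s&0\le s\le4B,\\[2pt]16B-32B^2/s&s\ge4B.\end{cases}
\end{equation}
The two pieces have the same value and slope at $4B$, so $\Phi$ is concave, and $0\le\Phi\le16B$. Its slope at $S$ is $32B^2/S^2$. Concavity and \eqref{eq:drift} give
\begin{equation}
\Phi(S)-\E\Phi(S')\ge\frac{32B^2}{S^2}\,(S-\E S')\ge2\sqrt{q_u}.
\end{equation}
Thus the expected decrease of $\Phi$ pays for each query of the ranking stage.

Where the sweep begins, the expected remaining charge is at most $2S+B=\Phi(S)+B$. The tree has depth at most $N$, so backward induction gives the bound $\Phi(S)+B$ at every node of the ranking stage. At the start, this is at most $17B$.
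\end{proof}

Lemmas~\ref{lem:trees} and \ref{lem:bayes} prove that $Q(I_K)=O(B_K)$. The priors $\mu$ are used only in the construction, and the resulting algorithm works on every input of $X_K$. After a constant number of repetitions and a majority vote, it becomes an algorithm $\mathcal A_K$ with error at most $1/8$ on $X_K$. It makes $O(B_K)$ queries on any input.

It remains to remove the need to know $K$. Let $K_j$ be the largest $K\le N$ with $B_K\le2^j\sqrt N$. The complete procedure is as follows.

\begin{center}
{\bf Quantum Dependency Validation Algorithm}
\end{center}
\begin{description}
\item[Step 1/] From $G$ alone, construct the algorithms $\mathcal A_K$. Set $j=0$.
\item[Step 2/] Run $\mathcal A_{K_j}$ to obtain a candidate set $J$.
\item[Step 3/] Check that $J$ is closed under taking descendants and has at most $K_j$ minimal elements. If so, query these elements and check that all are tampered.
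\item[Step 4/] Check that $\mathrm{Search}(V\setminus J,\,j+5)$ returns ``none''.
\item[Step 5/] If all checks pass, output $J$. Otherwise increase $j$ by one and return to Step 2.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Passing Step 3 implies $J\subseteq I(x)$. If such a $J$ differs from $I(x)$, some tampered transaction lies outside $J$. By \eqref{eq:search}, Step 4 misses it with probability at most $2^{-j-5}$. The total error is thus at most $1/16$.

The minimal elements of $J$ are pairwise incomparable, so Step 3 makes at most $B_{K_j}$ queries. Round $j$ therefore costs $O(2^j\sqrt N)$. Let $j^*$ be the first round with $K_{j^*}\ge K(x)$, so that $2^{j^*}\sqrt N\le2B_{K(x)}$. From that round on, Step 2 returns $I(x)$ with probability at least $7/8$, and this candidate passes all checks. Round $j^*+i$ is reached with probability at most $8^{-i}$. The expected number of queries is $O(2^{j^*}\sqrt N)=O(B_{K(x)})$.
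\end{proof}

\subsection{A polynomial-time version}\label{sec:efficient}

Step 1 above makes no queries, but it may take exponential time, and we do not bound the gate count of $\mathcal A_K$. We now give a version that needs neither priors nor the value of $B_K$. It ranks an open transaction $v$ by $r_A(v)$, the number of its open descendants. Deleting the neighborhoods of high-degree vertices is the idea of Kleitman and Winston \cite{KW}. A related sampling and deletion argument has recently been used for quantum graph collision \cite{GC}.

Let $P=\lfloor\log_2N\rfloor+1$ and $\ell=\lceil\log_2(12P)\rceil\ge4$.

\begin{center}
{\bf Polynomial-time QDVA}
\end{center}
\begin{description}
\item[Step 1/] Set $A=V$ and $d=2^{P-1}$.
\item[Step 2/] Compute $H=\{v\in A:r_A(v)\ge d\}$ and run $\mathrm{Search}(H,\ell)$.
\item[Step 3/] If it returns a tampered $u$, record $u$, remove its descendants from $A$, and return to Step 2.
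\item[Step 4/] Otherwise remove $H$ from $A$. If $d>1$, halve $d$ and return to Step 2.
\item[Step 5/] Output all descendants of the recorded transactions.
\end{description}

\begin{theorem}\label{thm:efficient}
On every $G$ and $x$, with probability at least $2/3$, this algorithm outputs $I(x)$ after $O(B_{K(x)}\log 2N)$ queries. Its classical computation and its other gates are polynomial in $N$.
\end{theorem}

\begin{proof}
There are at most $N+P$ searches, each over an explicitly computed set, which gives the last statement. Put $K=\max\{1,K(x)\}$ and $B=B_K$. A \emph{phase} consists of the searches with one value of $d$, so there are $P$ phases. A \emph{miss} is a search that returns ``none'' although $H$ contains $t\ge1$ tampered transactions.

Within a phase $H$ only shrinks, and each success removes a tampered transaction from it. So $t$ strictly decreases. By \eqref{eq:search}, the probability of any miss is at most $P\,2^{-\ell}\sum_{t\ge1}t^{-2}\le1/6$. The last phase has $H=A$ and empties $A$. Without a miss, every tampered transaction therefore descends from a recorded one, and the output is correct.

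We bound the expected number of queries up to and including the first miss. Consider a phase that starts with $|A|=n$ and has $k$ successes. At its start, $r_A(v)<2d$ for all $v\in A$. Each success removes at least $d$ transactions, so $k\le n/d$.

We also have $k\le K$. Let $u$ be found in this phase, and let $\rho\preceq u$ be a root. Then $\rho$ was open at the start of the phase: no miss has occurred, and removing $\rho$ in Step 3 would have removed $u$. Finding $u$ removes at least $d$ of the fewer than $2d$ open descendants of $\rho$. Hence each root accounts for at most one success in the phase.

Apply Lemma~\ref{lem:overlap} with $a_v=\tau$ on the set $A$ at the start of the phase and $a_v=0$ elsewhere. If $\tau n\le4B$, then $nK\le4B^2$. Otherwise $2dn\tau^3\ge D\ge\tau^3n^3/(8B^2)$, so $n^2/d\le16B^2$. In both cases $nk\le16B^2$.

The phase has at most $k+1$ searches with $t\ge1$, and their values of $t$ are distinct. By \eqref{eq:search}, their conditional expected costs sum to at most $4c\sqrt{n(k+1)}\le4c\sqrt{17}\,B$.

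Each search with $t=0$ ends a phase, and the sets $H$ of these searches are disjoint. Together they cost at most $2c\ell\sqrt{PN}=O(P\sqrt N)$. The expected total is $O(PB)$, and by Markov's inequality it exceeds six times its mean with probability at most $1/6$.
\end{proof}

\section{Analytical Results}\label{sec:results}

\subsection{Optimality}\label{sec:lower}

We now complete the proof of Theorem~\ref{thm:main}(a). The adversary matrix joins inputs that differ in one bit, as in the spectral sensitivity bound \cite{ABKRT}.

\begin{proof}[Proof of the lower bound]
Restrict to inputs with $|x|\le K$, all of which belong to $X_K$. Let $e_v$ be the input in which only $v$ is tampered. Set $\Gamma_{xy}=\Gamma_{yx}=1$ if, for some $v$, we have $y=x+e_v$ and $x_u=0$ for all $u\preceq v$. All other entries are zero. For such a pair, $v\in I(y)\setminus I(x)$. Moreover $\Gamma\circ Z_v$ is the adjacency matrix of a matching, so its norm is at most $1$.

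Let $p$ attain the maximum in \eqref{eq:B}. Let $\nu$ be the product distribution on $\{0,1\}^V$ with $\nu(x_v=1)=p_v/4$. Define $\psi_x=\sqrt{\nu(x)}$ for $|x|\le K$, so that $\|\psi\|\le1$.

For $p_v>0$, let $\mathcal E_v$ be the event that $|x|\le K-1$ and $x_u=0$ for all $u\preceq v$. By \eqref{eq:feasible}, each of these two requirements fails with probability at most $1/4$. Hence $\nu(\mathcal E_v)\ge1/2$. For $x\in\mathcal E_v$ we have $\nu(x+e_v)\ge\nu(x)\,p_v/4$. It follows that
\begin{equation}
\|\Gamma\|\ge\psi^{\mathsf T}\Gamma\psi\ge2\sum_{v:\,p_v>0}\frac{\sqrt{p_v}}{2}\,\nu(\mathcal E_v)\ge\frac{B_K}{2}.
\end{equation}
The adversary method gives $Q(I_K)=\Omega(B_K)$.
\end{proof}

In particular, complete validation with $O(\sqrt N)$ queries is possible exactly when $B_K=O(\sqrt N)$. A classical randomized algorithm needs $\Omega(N)$ queries on every graph, since it must distinguish $x=0$ from each $e_v$.

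\subsection{Families of transaction graphs}\label{sec:families}

\emph{Shallow graphs.} Suppose that every transaction has at most $m$ ancestors and that $K\le N/m$. Then $p_v=K/N$ is feasible, and $B_K=\sqrt{NK}$. Such graphs, which include mempools with a small cap on unconfirmed chains, allow no improvement over the bound $O(\sqrt{NK})$.

\emph{Forests.} Suppose that every transaction has at most one parent. Define $b(v)$ recursively by
\begin{equation}
b(v)^2=1+\Big(\sum_{u\text{ child of }v}b(u)\Big)^2 .
\end{equation}
Then $B_N$ is the sum of $b(v)$ over the parentless transactions. To see this, note that for $K=N$ feasibility means that every directed path has total $p$-weight at most $1$. If $v$ receives weight $t$, the subtrees of its children each have budget $1-t$. By induction the best value is $\max_t\big[\sqrt t+\sqrt{1-t}\sum_ub(u)\big]=b(v)$. For instance, disjoint payment chains of lengths $n_i$ cost $\Theta(\sum_i\sqrt{n_i})$ queries.

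\emph{Well-mixed graphs.} Suppose that every transaction is incomparable with at most $m$ others. Then, for every $K$,
\begin{equation}\label{eq:mixed}
B_K\le\sqrt N+m.
\end{equation}
Indeed, let $v$ be the last transaction of the support of $p$ in a topological order. Its ancestors have total weight at most $1$, so they contribute at most $\sqrt N$ to \eqref{eq:B}. The rest of the support is incomparable with $v$, and each of its elements contributes at most $1$.

As an example, take $wk^2$ layers of $w=2^k$ transactions. Transaction $i$ of each layer pays transactions $2i$ and $2i+1$ modulo $w$ of the next, so in-degrees and out-degrees are at most two. Transactions at least $k$ layers apart are comparable, and therefore $m\le2kw=2\sqrt N$. The cost is $\Theta(\sqrt N)$ however many transactions are tampered. On this graph $\sqrt{NK(x)}$ can be of order $N^{3/4}/\sqrt{\log N}$, and $\sqrt{NM}$ can equal $N$.

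\emph{Grids.} The next example needs the full precision of Theorem~\ref{thm:main}. Let $V=\{1,\dots,n\}^2$ and $N=n^2$, with edges from $(i,j)$ to $(i+1,j)$ and $(i,j+1)$. There are never more than $n$ roots.

\begin{corollary}\label{cor:grid}
On the grid, $Q(I_K)=\Theta(\sqrt{N\log 2K})$ for $1\le K\le n$. Without a promise, and for $n\ge2$, the complexity is $\Theta(\sqrt{N\log N})$.
\end{corollary}

\begin{proof}
For the upper bound, let $p$ be feasible and let $W$ be the set of all ancestors of its support. Every $v\in W$ satisfies $\sum_{u\preceq v}p_u\le1$. For $v=(i,j)\in W$, let $s(v)$ be the largest $s$ with $(i+s-1,j+s-1)\in W$. Each value of $s$ occurs at most once on each diagonal $i-j=\text{const}$, hence at most $2n$ times in total. Let $\partial=\{v\in W:s(v)=1\}$.

The points $(i+t,j)$ with $0\le t<s(v)$ belong to $W$ and lie on distinct diagonals. The last point of $W$ on each of these diagonals is a descendant of $v$ and lies in $\partial$. Therefore
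\begin{equation}
\sum_{v\in W}s(v)\,p_v\le\sum_{z\in\partial}\sum_{u\preceq z}p_u\le2n.
\end{equation}
At most $2n^2/K$ points have $s(v)\le n/K$, and they contribute at most $\sqrt2\,n$ to \eqref{eq:B}. By Cauchy--Schwarz, the other points contribute at most
\begin{equation}
\Big(2n\sum_{n/K<s\le n}\frac{2n}{s}\Big)^{1/2}\le2n\sqrt{1+\ln K}.
\end{equation}

For the lower bound, \eqref{eq:range} suffices if $K<8$. Otherwise let $s$ range over the integers in $[n/K,n/2]$, and put $\Lambda=\sum_s1/s\ge\ln(K/4)$. Give weight $1/(\Lambda s^2)$ to each point of the line $i+j=n+2-s$, which has between $n/2$ and $n$ points.

A point of the support has at most $s$ ancestors on line $s$, so its ancestors have total weight at most $\sum_s1/(\Lambda s)=1$. The total weight is at most $\sum_sn/(\Lambda s^2)\le K$, because $n/s\le K$. Thus $p$ is feasible, and
\begin{equation}
B_K\ge\frac n2\sum_s\frac1{s\sqrt\Lambda}=\frac n2\sqrt\Lambda .
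\end{equation}
Theorem~\ref{thm:main} completes the proof.
\end{proof}

This improves the skyline bound of Ref.~\cite{GalaShah} by a factor $\log^{3/2}N$, and shows that the remaining factor $\sqrt{\log N}$ is unavoidable.

\subsection{Comparison with the QSVA}\label{sec:comparison}

The QSVA aims to list all tampered transactions, including those that are not roots. With $t$ of them left, it runs a walk of about $\sqrt{N/t}$ steps. Its $M$ rounds thus make $\Theta(\sqrt{NM})$ queries. An optional classical inspection of neighboring transactions may save rounds, but no guarantee is given for it. The QDVA solves the listing problem as follows.

\begin{corollary}\label{cor:list}
With probability at least $2/3$, and without knowing $K(x)$ or $M$, all tampered transactions can be listed in exact PageRank order using
\begin{equation}\label{eq:list}
O\Big(B_{K(x)}+\sqrt{|I(x)|\,M}\Big)
\end{equation}
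queries.
\end{corollary}

\begin{proof}
Compute $I(x)$ by Theorem~\ref{thm:main}(b). It contains every tampered transaction. Starting from $H=I(x)$, repeat $\mathrm{Search}(H,4)$ and remove each transaction found, until ``none'' is returned. By \eqref{eq:search}, this fails with probability at most $\sum_t1/(16t^2)<1/8$, and it makes $O(\sqrt{|I(x)|M})$ expected queries. PageRank depends only on $G$, so sorting needs no queries.

The expected cost of the QDVA, plus that of the listing when the QDVA is correct, has the order \eqref{eq:list}. It is exceeded tenfold with probability at most $1/10$. The three failure probabilities sum to at most $1/10+1/8+1/10<1/3$.
\end{proof}

For $M\ge1$, the bound \eqref{eq:list} is always $O(\sqrt{NM})$. It is much smaller when the fraud is localized. For example, suppose that $\sqrt N$ tampered transactions descend from one root and invalidate $O(\sqrt N)$ transactions in total. Then \eqref{eq:list} is $O(\sqrt N)$ on any graph, whereas $\sqrt{NM}=N^{3/4}$.

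Some such condition is necessary. The list of tampered transactions does not depend on the edges of $G$. Applying Theorem~\ref{thm:main}(a) to the graph without edges recovers the known worst-case bound $\Omega(\sqrt{NM})$ for listing up to $M$ tampered transactions.

\section{Conclusions}\label{sec:conclusions}

We have determined how many quantum signature checks are needed to separate the valid transactions of a batch from the invalid ones. For every transaction graph and every bound $K$ on the number of roots, the answer is $\Theta(B_K)$. The graph gives no advantage when it is shallow. When it is well mixed, the whole validation costs no more, up to a constant, than one Grover search. The same formula settles the skyline problem at $\Theta(\sqrt{N\log N})$ queries.

The upper bound comes from ranking transactions by the score $a_u\Delta_u$. Whenever the remaining work exceeds $4B_K$, checking the top-ranked transaction removes enough dependent work, on average, to pay for the check.

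Our bounds count queries and are not claims about running time on hardware. Reading the graph already takes linear time, and a reversible signature verifier with coherent access to the transactions is assumed, as it is for the QSVA. We have not measured $B_K$ on real ledgers. The main open question is whether the constant-factor optimality of Theorem~\ref{thm:main} can be achieved with the polynomial resources of Theorem~\ref{thm:efficient}. Since only acyclicity was used, both theorems also apply to distributed ledgers organized as directed acyclic graphs, provided that invalidity is inherited along their edges.

\end{document}
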